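\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ppty}[thm]{Property}

\title{A short proof of the limit law for modified ergodic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conze and Le Borgne proved that, under a multiple decorrelation
property, the centered sums of $\varphi(\theta_x(T^kx))$, divided by
$\sqrt n$, converge in law to a mixture of gaussian laws. We give a
short and self-contained proof. A partition of unity shows that the
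index $x$ of $\theta_x$ can be replaced by an independent point. The
ordinary central limit theorem and dominated convergence then give
the result.
\end{abstract}

\section*{Introduction}

For a lacunary sequence of integers $(q_k)$ and a regular periodic
function $\varphi$, the variables $\varphi(q_kx)$ often obey the
central limit theorem (CLT). Classical cases are due to Kac
\cite{Ka46} and to Salem and Zygmund \cite{SaZy48}, and arithmetic
criteria to Gaposhkin \cite{Ga66} and to Aistleitner and Berkes
\cite{AiBe10}. Erd\H{o}s and Fortet found an exception (see
\cite{Ka49}): with $q_k=2^k-1$ and
$\varphi(x)=\cos 2\pi x+\cos 4\pi x$, the limit is a gaussian law
whose variance is random.

Conze and Le Borgne \cite{CoLB} gave a dynamical explanation. The
point $(2^k-1)x$ is the image of $2^kx$ by a translation which depends
on the initial point. More generally, given a dynamical system
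$(X,T,\mu)$ and a family $(\theta_y)_{y\in X}$ of maps of $X$, put
$f_y=\varphi\circ\theta_y-\int\varphi\circ\theta_y\,d\mu$. Their main
theorem \cite[Theorem 3.3]{CoLB} states that, for H\"older data and
under a multiple decorrelation property,
\begin{equation}\label{limit}
\int_X\exp\Big(\frac{it}{\sqrt n}\sum_{k=0}^{n-1}f_x(T^kx)\Big)\,d\mu(x)
\longrightarrow
\int_X e^{-\frac12t^2\sigma^2(f_y)}\,d\mu(y),\qquad t\in\RR,
\end{equation}
where $\sigma^2$ denotes the asymptotic variance. A typical case is
that of the sums of $\varphi((A^k-B)x)$ on a torus, for integer
matrices $A$ and $B$ with $A$ an ergodic automorphism.

The proof in \cite{CoLB}, which is the only one we know, conditions on
the cells of a triangulation that shrinks with $n$. It therefore needs
a CLT in which the observable and the initial density both vary with
$n$, obtained by Jan's method \cite{Ja00}. It also needs regular
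approximations of the normalized indicators of the cells, and the
H\"older continuity of $y\mapsto\sigma^2(f_y)$.

These steps can all be avoided by changing the order of the
operations. We show first that the law of the normalized sum is
asymptotically unchanged when $f_x(T^kx)$ is replaced by $f_y(T^kx)$,
with $y$ independent of $x$. Only then do we use a CLT, for one fixed
$y$ at a time and under the invariant measure. No uniformity in $y$ is
needed. In particular $X$ may be non compact, $\mu$ may be singular,
and the H\"older norm and exponent of $\theta_y$ may depend on $y$ in
any way.

The tools are classical. Delaying the sum, and freezing the parameter
at a polynomially small scale, are ideas taken from \cite{CoLB}. For
the CLT of a fixed observable we use Bernstein's blocks \cite{Be27},
following Chernov and Markarian \cite[\S7.8]{ChMa06} and Stenlund
\cite{St10}; the proof is included. Replacing part of an orbit by an
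independent copy is also the principle of the functional correlation
bounds of Lepp\"anen \cite{Le17} and Fleming-V\'azquez \cite{FV22}.
Here the replacement is deduced from the decorrelation of products
alone.

Section \ref{example} shows the method on the circle. The proof of
\eqref{limit} is contained in Sections \ref{fixed} and
\ref{modified}, and depends on nothing else in the paper. Section
\ref{groups} shortens the proof of the companion result of \cite{CoLB}
on compact groups.

\medskip
Throughout, $X$ is a second countable Riemannian manifold of dimension
$D$, $\mu$ is a Borel probability measure, and $T$ is a Borel map
preserving $\mu$. We write $\EE$ for the integral with respect to
$\mu$, $\Cov(U,V)=\EE(UV)-\EE U\,\EE V$ and
$S_nf=\sum_{k=0}^{n-1}f\circ T^k$. As in \cite{CoLB}, a function $u$
is H\"older if, for some $\eta\in(0,1]$,
\[
\|u\|_\eta=\|u\|_\infty+[u]_\eta<\infty,\qquad
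[u]_\eta=\sup_{x\ne x'}\frac{|u(x)-u(x')|}{d(x,x')^\eta}.
\]
We replace the distance $d$ by $\min(d,1)$. This changes these norms by
a factor at most $3$, preserves all the hypotheses below, and makes
$\|u\|_\eta$ nondecreasing in $\eta$. The letter $C$ denotes constants
independent of $n$.

\section{The example of Erd\H{o}s and Fortet}\label{example}

Let $Tx=2x$ on $\RR/\ZZ$ with the Lebesgue measure, let $\varphi$ be
centered and $\alpha$-H\"older, and put $f_y=\varphi(\cdot-y)$. Then
$S_nf_x(x)=\sum_{k<n}\varphi((2^k-1)x)$.

Take $m=\lfloor n^{1/4}\rfloor$ and let
$\pi(x)=2^{-m}\lfloor 2^mx\rfloor$ for $x\in[0,1)$. Uniformly in
$x,y,z$,
\[
S_nf_x(x)=S_nf_{\pi(x)}(T^mx)+O(m+n2^{-m\alpha}),\qquad
S_nf_y(z)=S_nf_{\pi(y)}(z)+O(n2^{-m\alpha}).
\]
The binary digits of $x$ being independent, $(\pi(x),T^mx)$ has the
same law as $(\pi(y),z)$, where $y$ and $z$ are independent and
uniform. Hence
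\begin{equation}\label{decouple}
\int e^{itS_nf_x(x)/\sqrt n}\,d\mu(x)
-\int\EE\big(e^{itS_nf_y/\sqrt n}\big)\,d\mu(y)\longrightarrow0 .
\end{equation}
The CLT for each $f_y$ (Lemma \ref{clt} and Section \ref{examples})
and dominated convergence give \eqref{limit}. This contains
\cite[Theorem 1.5]{CoLB}, whose hypothesis makes $\varphi$ Lipschitz.
For $\varphi(x)=\cos2\pi x+\cos4\pi x$ one finds
$\sigma^2(f_y)=2\cos^2\pi y$.

In the general case we prove the same relation \eqref{decouple}, with a
partition of unity in place of the dyadic intervals.

\section{Systems with multiple decorrelation}

\subsection{Gaussian law for a fixed observable}\label{fixed}

\begin{ppty}\label{MD}
For each $\eta\in(0,1]$ there are $C>0$ and $\delta\in(0,1)$ with the
following property. If $u_1,\dots,u_a,v_1,\dots,v_b$ are complex
$\eta$-H\"older functions of modulus at most $1$, and if the times
$\ell_i,k_j\ge0$ satisfy $k_j-\ell_i\ge N\ge1$ for all $i,j$, then
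\begin{equation}\label{md}
\Big|\Cov\Big(\prod_{i}u_i\circ T^{\ell_i},\ \prod_{j}v_j\circ T^{k_j}\Big)\Big|
\le C\delta^N\Big(\sum_i\|u_i\|_\eta+\sum_j\|v_j\|_\eta\Big).
\end{equation}
\end{ppty}

This is an immediate consequence of the hypothesis
\cite[Property 3.1]{CoLB}, which is also applied there to complex
functions. It would be equivalent to assume it for one exponent only
(see Section \ref{examples}).

\begin{lem}\label{clt}
Assume Property \ref{MD} and let $f$ be a real centered H\"older
function. Then $\sigma^2(f)=\lim_n\frac1n\EE(S_nf)^2$ exists, and
$\EE e^{itS_nf/\sqrt n}\to e^{-\frac12t^2\sigma^2(f)}$ for all
$t\in\RR$.
\end{lem}

\begin{proof}
By \eqref{md} the correlations $\EE(f\cdot f\circ T^k)$ are summable.
So $\sigma^2(f)$ exists, and
\begin{equation}\label{l2}
\EE\Big(\sum_{k\in I}f\circ T^k\Big)^2\le C\,|I|
\quad\text{for every finite } I\subset\NN .
\end{equation}
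Put $s=t/\sqrt n$, $q=\lfloor n^{1/10}\rfloor$, $p=q^2$,
$r=\lfloor n/(p+q)\rfloor$ and $B_j=(S_pf)\circ T^{j(p+q)}$. The blocks
$B_0,\dots,B_{r-1}$ omit $n-rp=o(n)$ terms of $S_nf$. By \eqref{l2} we
may therefore replace $S_nf$ by $B_0+\dots+B_{r-1}$.

All the variables $e^{isB_j}$ have the same mean $z_n$, and
$|z_n|\le1$. Apply \eqref{md}, with $N=q$ and all factors equal to
$e^{isf}$, to detach the last block $r-1$ times in succession:
\[
\big|\EE e^{is(B_0+\dots+B_{r-1})}-z_n^{\,r}\big|\le Crn\delta^q\longrightarrow0 .
\]
Since $|S_pf|\le Cp$, Taylor's formula gives
\[
r(z_n-1)=-\frac{t^2}{2}\,\frac{rp}{n}\,\frac{\EE(S_pf)^2}{p}
+O\big(rp^3n^{-3/2}\big)\longrightarrow-\frac{t^2}{2}\,\sigma^2(f),
\]
because $rp^3\le np^2\le n^{7/5}$. Thus
$z_n^{\,r}\to e^{-\frac12t^2\sigma^2(f)}$.
\end{proof}

\subsection{Limit law for the modified sums}\label{modified}

\begin{thm}\label{main}
Assume Property \ref{MD}. Let $(f_y)_{y\in X}$ be real centered
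H\"older functions such that, for some $A>0$ and $\alpha\in(0,1]$,
\begin{equation}\label{hyp}
\|f_y\|_\infty\le A,\qquad
\|f_y-f_{y'}\|_\infty\le A\,d(y,y')^\alpha\qquad(y,y'\in X).
\end{equation}
Then \eqref{limit} holds.
\end{thm}

\begin{proof}
Fix $t$, put $m=\lfloor n^{1/4}\rfloor$, and define
\[
\Psi_n(y,x)=\exp\Big(\frac{it}{\sqrt n}\sum_{k=m}^{m+n-1}f_y(T^kx)\Big),
\qquad H_n(y,x)=\Psi_n(y,x)-\EE\Psi_n(y,\cdot).
\]
The left side of \eqref{limit} differs from
$\int\Psi_n(x,x)\,d\mu(x)$ by at most $2|t|Am/\sqrt n\to0$. By
invariance $\EE\Psi_n(y,\cdot)=\EE e^{itS_nf_y/\sqrt n}$. By Lemma
\ref{clt} and dominated convergence, the integral of this function of
$y$ tends to the right side of \eqref{limit}. It remains to prove that
$\int H_n(x,x)\,d\mu(x)\to0$.

Let $\gamma>0$. The sets $\{y:\|f_y\|_{1/M}\le M\}$, $M=1,2,\dots$, are
closed by \eqref{hyp} and increase to $X$. So one of them contains a
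compact set $K$ with $\mu(K)>1-\gamma$. Fix $K$, $M$ and $\eta=1/M$.

Put $\varepsilon=n^{-1/\alpha}$. As $K$ is covered by finitely many
Lipschitz images of $[0,1]^D$, it contains an $\varepsilon$-dense set
$\{y_1,\dots,y_R\}$ with $R\le C\varepsilon^{-D}$. Let
$\chi(w)=\min(1,\max(0,2-w))$ and
\[
h_0=0,\qquad
h_j(x)=\chi\Big(\varepsilon^{-1}\min_{i\le j}d(x,y_i)\Big),\qquad
\rho_j=h_j-h_{j-1}.
\]
Each $\rho_j$ is nonnegative, is $2/\varepsilon$-Lipschitz, and vanishes
outside the ball $B(y_j,2\varepsilon)$. Their sum $h_R$ is at most $1$,
and equals $1$ on $K$. Write
\[
H_n(x,x)=(1-h_R(x))H_n(x,x)
+\sum_j\rho_j(x)\big[H_n(x,x)-H_n(y_j,x)\big]
+\sum_j\rho_j(x)H_n(y_j,x).
\]
The first term is bounded by $2$ and vanishes on $K$. By \eqref{hyp},
the second is bounded by
$2|t|A\sqrt n\,(2\varepsilon)^\alpha\le4|t|A/\sqrt n$. The integral of
the third is $\sum_j\Cov(\rho_j,\Psi_n(y_j,\cdot))$. Now
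$\Psi_n(y_j,\cdot)$ is a product of $n$ factors, taken at times
$\ge m$, each of $\eta$-norm at most $1+|t|M$. Inequality \eqref{md}
therefore gives
\[
\Big|\int H_n(x,x)\,d\mu(x)\Big|\le
2\gamma+\frac{4|t|A}{\sqrt n}
+C\varepsilon^{-D}\,(\varepsilon^{-1}+n)\,\delta^m .
\]
The last term is at most a power of $n$ times
$\delta^{\lfloor n^{1/4}\rfloor}$, so it tends to $0$. Since $\gamma$
is arbitrary, the proof is complete.
\end{proof}

\begin{cor}[{\cite[Theorem 3.3]{CoLB}}]\label{CL}
Assume Property \ref{MD}. For each $y\in X$ let $\theta_y:X\to X$ be a
H\"older map, and suppose that
$\sup_zd(\theta_yz,\theta_{y'}z)\le C\,d(y,y')^\kappa$ for some
$\kappa>0$. Then, for every real H\"older function $\varphi$, the
convergence \eqref{limit} holds with
$f_y=\varphi\circ\theta_y-\EE(\varphi\circ\theta_y)$.
\end{cor}

\begin{proof}
Each $f_y$ is centered and H\"older. If $\varphi$ has exponent $\beta$,
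then \eqref{hyp} holds with $\alpha=\min(1,\beta\kappa)$.
\end{proof}

\subsection{Examples and comments}\label{examples}

\noindent{\bf The doubling map.}
Let $U$ and $V$ be the two products in \eqref{md}, and
$\ell=\max_i\ell_i$. On a dyadic interval of length $2^{-\ell-N}$, the
function $V-\EE V$ has mean zero, while $U$ varies by at most
$2^{-N\eta}\sum_i[u_i]_\eta$. Thus Property \ref{MD} holds with $C=2$
and $\delta=2^{-\eta}$.

\medskip\noindent{\bf Algebraic systems.}
For the decorrelation of ergodic automorphisms of tori and
nilmanifolds, and of diagonal flows, we refer to \cite[\S3.2]{CoLB} and
\cite{LBP05}. On a torus, $\theta_yz=z-By$ gives the sums of
$\varphi((A^k-B)x)$. Our proofs are unchanged if the right side of
\eqref{md} is multiplied by a fixed power of $\max_jk_j$: the
correlations remain summable, and the other uses of \eqref{md} involve
only times at most $2n$.

\medskip\noindent{\bf One exponent is enough.}
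If \eqref{md} holds for one exponent, it holds for Lipschitz functions.
Let $u$ be $\eta$-H\"older with $|u|\le1$, and let
$\varepsilon=\delta^N$. Apply the regularization
$w\mapsto\inf_z\{w(z)+[w]_\eta\,\varepsilon^{\eta-1}d(\cdot,z)\}$ to the
real and imaginary parts of $u$, then project on the unit disc. The
resulting function $\tilde u$ satisfies
\[
|\tilde u|\le1,\qquad
\|u-\tilde u\|_\infty\le2\varepsilon^\eta\|u\|_\eta,\qquad
\|\tilde u\|_\infty+\Lip(\tilde u)\le4\varepsilon^{\eta-1}\|u\|_\eta .
\]
Replacing each factor in this way gives \eqref{md} for the exponent
$\eta$, with the rate $\delta^\eta$.

\section{Actions of compact groups}\label{groups}

When the maps $\theta_y$ belong to a compact group, Conze and Le Borgne
allow a merely Borel dependence on $y$ \cite[Proposition 2.5]{CoLB}.
This case is not covered by Theorem \ref{main}. Their argument uses the
representation theory of the group, which can be replaced by one
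Sobolev inequality.

As in \cite{CoLB}, we use Eagleson's theorem \cite{Ea76,Zw07}: if $T$
is ergodic and $S_nf/\sqrt n$ converges in law under $\mu$, then it has
the same limit under every probability measure absolutely continuous
with respect to $\mu$.

\begin{prop}\label{group}
Let $X$ be compact, and let a compact Lie group $G$ act smoothly on
$X$, preserving $\mu$. Assume that
\begin{itemize}
\item[(a)] $|\Cov(u,v\circ T^k)|\le a_k\|u\|_\eta\|v\|_\eta$ for some
$\eta$ and all $\eta$-H\"older $u,v$, with $\sum a_k<\infty$;
\item[(b)] the conclusion of Lemma \ref{clt} holds for smooth centered
functions.
\end{itemize}
Then \eqref{limit} holds with $f_y(x)=\varphi(\theta_yx)$, for every
real smooth centered $\varphi$ and every Borel map $\theta:X\to G$.
\end{prop}

\begin{proof}
Let $Z_n(g,x)=n^{-1/2}\sum_{k<n}\varphi(gT^kx)$, and let $\Delta$ be the
Laplacian of a Riemannian metric on $G$. For a large enough integer
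$l$, Sobolev's inequality gives
$\Lip(w)\le C\|(1-\Delta)^lw\|_{L^2(G)}$ for all smooth $w$ on $G$. The
functions $\psi_g(x)=(1-\Delta_g)^l\varphi(gx)$ are centered in $x$,
with H\"older norms bounded uniformly in $g$. By Fubini's theorem
and~(a),
\[
\int_X\Lip\big(Z_n(\cdot,x)\big)^2\,d\mu(x)
\le C\int_G\frac1n\,\EE(S_n\psi_g)^2\,dg\le C .
\]
In particular $g\mapsto\sigma(\varphi(g\,\cdot))
=\lim_n\|Z_n(g,\cdot)\|_{L^2(\mu)}$ is Lipschitz. Hence both sides of
\eqref{limit} change by $O(\varepsilon)$, uniformly in $n$, when
$\theta$ is replaced by a Borel map that is uniformly
$\varepsilon$-close to it. We may thus suppose that $\theta$ takes
finitely many values. By (a), $T$ is mixing. Apply (b) and Eagleson's
theorem on each set $\{\theta=g\}$ of positive measure, and add the
results.
\end{proof}

The compactness of $X$ serves only to bound the H\"older norms of
$\varphi(g\,\cdot)$ and $\psi_g$. Uniform bounds of this kind are also
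used in \cite{CoLB}.

\end{document}
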